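\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand\Q{{\cal Q}}
\newcommand\K{{\cal K}}
\newcommand\D{{\cal D}}
\newcommand\F{{\cal F}}
\newcommand\M{{\cal M}}
\newcommand\Hil{{\cal H}}
\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\id{{\rm id}}
\newcommand\Ob[1]{{\rm Ob}(#1)}
\newcommand\Hom[1]{{\rm Hom}(#1)}
\newcommand\AF[1]{{\rm AF}(#1)}
\newcommand\ip[2]{\langle#1,#2\rangle}
\newcommand\dyad[2]{|#1\rangle\langle#2|}
\newcommand\eq[1]{Eq.\ (\ref{#1})}

\begin{document}
\begin{titlepage}
\begin{center}
{\large\bf Faithful Irreducible Quantisation\\[6pt] on a Category of Sets}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.8cm}

\begin{abstract}
In \cite{I,II}, Isham identified the quantisations of a system whose configurations are the objects of a small category with the faithful, irreducible representations of a certain monoid. He constructed faithful representations for categories of finite sets, but left open whether both properties can be achieved together. We prove that they can for every connected category with countably many objects, each a countable set, whatever maps are chosen as arrows. It follows that they can for every connected category with countably many arrows. For causal sets with all order-preserving maps, the countability assumptions are also necessary, and Isham's representation for finite causal sets is irreducible and has the smallest possible fibres. Finitely many compact manifolds of positive dimension can be quantised if the arrows are all smooth maps, but not if they are all continuous maps.
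\end{abstract}
\end{titlepage}

\section{Introduction}
In \cite{I,II,III}, referred to below as {\bf I.}, {\bf II.}\ and {\bf III.}, Isham developed a scheme for quantising collections of causal sets, topological spaces, or other models of space-time. The models are the objects of a small category $\Q$, and the arrows between them take the place of momenta.

We begin by recalling the scheme. An {\em arrow field\/} $X$ selects an arrow $X(A):A\to\ell_XA$ out of every object $A$. The arrow fields form a monoid $\AF\Q$, with
\begin{equation}
 (X_2\&X_1)(A):=X_2(\ell_{X_1}A)\circ X_1(A).
\end{equation}
A single arrow $f$ determines the field $X_f$ that equals $f$ at the domain of $f$ and is an identity elsewhere. One seeks operators $\hat a(X)$, together with unitary operators $\hat V(\beta)$ labelled by the functions $\beta:\Ob\Q\to\R$, such that
\begin{eqnarray}
 \hat a(X_2)\hat a(X_1)&=&\hat a(X_1\&X_2),\label{aa}\\
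 \hat V(\beta_1)\hat V(\beta_2)&=&\hat V(\beta_1+\beta_2),\label{VV}\\
 \hat a(X)\hat V(\beta)&=&\hat V(\beta\circ\ell_X)\hat a(X).\label{aV}
\end{eqnarray}
These are the relations of the `category quantisation monoid'. By definition, a quantisation on $\Q$ is a faithful, irreducible representation of this monoid.

Representations arise from presheaves of Hilbert spaces. Such a presheaf consists of spaces $\K[A]$ and of multipliers $\kappa(f):\K[B]\to\K[A]$, one for each $f:A\to B$, with $\kappa(g\circ f)=\kappa(f)\kappa(g)$ and $\kappa(\id_A)=1$. The operators act on $\bigoplus_A\K[A]$ by
\begin{equation}
 (\hat a(X)\psi)(A):=\kappa(X(A))\psi(\ell_XA),\qquad
 (\hat V(\beta)\psi)(A):=e^{-i\beta(A)}\psi(A).\label{presheaf}
\end{equation}
The main result of {\bf II.}\ is that, for a category of finite sets, the choice
\begin{equation}
 \K[A]=\C^{|A|},\qquad \kappa(f)\phi:=\phi\circ f\label{Isham}
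\end{equation}
distinguishes all arrows with the same domain and range.

This leaves three questions. First, {\bf II.}\ asks whether \eq{Isham} is irreducible when the arrows are required to preserve a causal or topological structure. Second, for infinite sets the multipliers can be unbounded, and {\bf II.}\ only sketches how one might proceed. Third, there is the general problem, posed in {\bf I.}\ and taken up again in {\bf III.}, of choosing the spaces $\K[A]$ so that the representation is both faithful and irreducible. We know of no later work that settles these questions.

The aim of the present paper is to solve the third problem for all countable categories, and to answer the other two along the way. The main device is a change of inner product. That this can destroy reducing subspaces is well known: for single operators see Gilfeather \cite{Gil} and Fong and Jiang \cite{FJ}, and for quivers see Enomoto and Watatani \cite{EW}. Here the relations of an arbitrary category must be kept, and a single irreducible piece must be found that still distinguishes every arrow. Our negative results are related to Steinwart's theorem \cite{Ste} that no reproducing kernel Hilbert space contains all the bounded functions on an uncountable set, or all the continuous functions on an uncountable compact metric space. Unlike that theorem, they apply to representations that are not assumed to act on functions.

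Section \ref{Sec:Simple} fixes the definitions and gives two small examples. The main result, Theorem \ref{Th:Main}, is proved in Section \ref{Sec:Main}. In Section \ref{Sec:Const} we show that the natural inner products already give irreducibility when there are enough constant maps; this covers causal sets, topological spaces and manifolds. Finally, Section \ref{Sec:Limits} shows that neither the countability assumptions nor the use of unbounded operators can be dispensed with.

\section{Definitions and Simple Examples}\label{Sec:Simple}
\subsection{What Is Required of a Representation}
In a {\em representation\/}, the operators $\hat a(X)$ and $\hat V(\beta)$ map a dense subspace $\D$ of a Hilbert space $\Hil$ to itself, and satisfy Eqs.\ (\ref{aa}--\ref{aV}) on $\D$. The $\hat V(\beta)$ are unitary, and the adjoints $\hat a(X)^\dagger$ are required to have a common dense domain. Each $\hat a(X)$ is then closable, and we write $\Gamma_X$ for the closure of its graph. Inner products are linear in the second entry.

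The representation is {\em faithful\/} if $\hat V(\beta)\hat a(X)=\hat V(\beta')\hat a(X')$ implies that $X=X'$ and that $\beta-\beta'$ has values in $2\pi\Z$. This last ambiguity is built into \eq{presheaf}.

A closed subspace, with orthogonal projector $P$, {\em reduces\/} the representation if $P$ commutes with every $\hat V(\beta)$ and $P\oplus P$ preserves every $\Gamma_X$. For bounded $\hat a(X)$, the latter condition just says that $P$ commutes with $\hat a(X)$. In general it says that $P\oplus P$ commutes with the projector onto $\Gamma_X$. Hence orthogonal complements and intersections of reducing subspaces are reducing. The representation is {\em irreducible\/} if only $\{0\}$ and $\Hil$ reduce it.\footnote{This is the sense needed in {\bf II}. There $\C^{|A|}$ is called irreducible under all the maps from $A$ to itself, although the constant functions form an invariant subspace.}

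\subsection{Representations on Functions}\label{Sub:Functions}
By a {\em category of sets\/} we mean a small category whose objects are non-empty sets and whose arrows are some of the maps between them. It is {\em connected\/} if any two objects are joined by a chain of arrows, regardless of direction. `Countable' includes finite.

Let $E$ be the disjoint union of the objects. An arrow field acts on $E$ by $Xx:=X(A)(x)$ for $x\in A$. In a {\em function representation\/}, $\Hil=\bigoplus_A\K[A]$, where $\K[A]$ is a Hilbert space of functions on $A$ on which evaluation at each point is continuous. Vectors are thus functions on $E$, and we set
\begin{equation}
 (\hat a(X)\psi)(x):=\psi(Xx),\qquad
 (\hat V(\beta)\psi)(x):=e^{-i\beta(A)}\psi(x)\qquad(x\in A)\label{function}
\end{equation}
on some dense invariant subspace $\D$. This is \eq{presheaf} with $\kappa(f)\phi=\phi\circ f$, which may now be unbounded. Define $k_x\in\Hil$ by $\ip{k_x}\psi=\psi(x)$. These vectors span a dense subspace and satisfy $\hat a(X)^\dagger k_x=k_{Xx}$, so the condition on adjoints holds automatically. Moreover, the closure of $\hat a(X)$ is still given by \eq{function}.

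Suppose that $\M$, with projector $P$, reduces a function representation. The projector $e_A$ onto $\K[A]$ equals $\frac12(1-\hat V(\beta))$, where $\beta$ is $\pi$ at $A$ and zero elsewhere. Hence $P=\bigoplus_AP_A$ and $\M=\bigoplus_A\M[A]$. If $f:A\to B$ has a bounded multiplier, then $\hat a(X_f)=1-e_A+\kappa(f)e_B$ is bounded, and so
\begin{equation}
 P_A\kappa(f)=\kappa(f)P_B,\qquad P_B\kappa(f)^\dagger=\kappa(f)^\dagger P_A.\label{intertwine}
\end{equation}

For any $X$ and any $\psi\in\D$, the pair $(P\psi,P\hat a(X)\psi)$ lies in $\Gamma_X$. Therefore $P\D$ is invariant under \eq{function}, and $\M$ carries a function representation with this domain. Its closed graphs are $(P\oplus P)\Gamma_X$. Consequently, a subspace of $\M$ reduces this restricted representation if, and only if, it reduces the original one.

\subsection{Two Simple Examples}
Let $\Q$ have the single object $\{b,c\}$, and let its only non-identity arrow be the transposition $p$. With the standard inner product, \eq{Isham} splits into two lines, on which $\hat a(X_p)$ equals $\hat V(0)$ and $\hat V(\pi)$ respectively. Neither is faithful. Now give the points unequal weights $\nu_b,\nu_c$. Then $\kappa(p)^\dagger\kappa(p)$ is diagonal, with distinct eigenvalues $\nu_c/\nu_b$ and $\nu_b/\nu_c$. A reducing line would have to be a coordinate axis, and $\kappa(p)$ interchanges the axes. Thus the representation has become irreducible.

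Changing the inner product is not always enough. Let the objects be $A=\{a,a'\}$ and $B=\{b\}$, with one non-identity arrow $f:A\to B$. For any inner products, the line in $\K[A]$ orthogonal to the constants is annihilated by $\kappa(f)^\dagger$, and reduces the representation. This line has to be discarded. In general, therefore, we shall first change the inner product and then pass to a subspace.

\section{Quantising on a Category of Countable Sets}\label{Sec:Main}
\subsection{The Main Result}
\begin{theorem}\label{Th:Main}
Let $\Q$ be a connected category of sets with countably many objects, each of which is countable. Then $\Q$ has a faithful, irreducible function representation. It can be chosen so that $\kappa(f)$ is bounded for every $f$ in any prescribed countable set of arrows.
\end{theorem}
Nothing is assumed about which maps are arrows, and there may be uncountably many of them. Every arrow field is represented, including those that are non-trivial at infinitely many objects.

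The idea is to distort the inner product in each fibre so strongly that a countable family of multipliers become nearly of rank one. A simple eigenvalue then singles out an irreducible subspace, and analyticity in the distortion parameter shows that this subspace is generically faithful.

\subsection{Constructing the Hilbert Spaces}
\subsubsection{A Countable Subcategory}
Call an arrow {\em proper\/} if it is not an identity. Call a connected category {\em exceptional\/} if it has no proper arrow, or if it has just two objects and its only proper arrows are a mutually inverse pair between them. For an exceptional category, let $\K[A]$ be the constant functions. This is faithful because there is just one arrow from each object to each object. It is irreducible by \eq{intertwine}.

From now on $\Q$ is not exceptional. Choose a connected, non-exceptional subcategory $\Q_0$ with countably many arrows that contains
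\begin{enumerate}
\item all the objects, and all the prescribed arrows;
\item a proper arrow into $B$, for every object $B$ that is the range of a proper arrow of $\Q$.
\end{enumerate}
This is possible since countably many arrows generate a countable subcategory.

\subsubsection{The Measure}
We adapt the usual averaging construction of quasi-invariant measures. List the arrows of $\Q_0$ as $f_1,f_2,\ldots$, and let $\nu_0$ be a probability measure on the countable set $E$ that is positive at every point. With $X_*$ denoting the push-forward of measures, put
\begin{equation}
 \Lambda:=\sum_{j\ge1}2^{-j-1}(X_{f_j})_*,\qquad
 \nu:=\sum_{n\ge0}\Lambda^n\nu_0 .
\end{equation}
Since $\Lambda$ multiplies total mass by at most $1/2$, the measure $\nu$ is finite. Since $\Lambda\nu\le\nu$, we have $(X_{f_j})_*\nu\le2^{j+1}\nu$. Hence $\kappa(f_j)$ is bounded, with norm at most $2^{(j+1)/2}$, between the spaces $\ell^2(A,\nu)$. For the rest of this Section, unlabelled inner products and adjoints refer to these spaces.

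\subsubsection{Two Vectors in Each Fibre}
Choose numbers $w(x)\in(0,1)$, $x\in E$, that are algebraically independent over the rationals. Let $v_A$ be the restriction of $w$ to $A$, normalised in $\ell^2(A,\nu)$. It is a positive, one-to-one function.

Suppose that $|A|\ge2$ and that $f:A\to B$ is proper. There is an $x\in A$ such that $f(x)\ne x$ as points of $E$. For any other $y\in A$,
\begin{equation}
 w(x)\,w(f(y))-w(y)\,w(f(x))\ne0,
\end{equation}
because the variable $w(x)$ occurs in the first monomial but not in the second. So $\kappa(f)v_B$ is not a multiple of $v_A$. By Baire's theorem, the real Hilbert space of real vectors orthogonal to $v_A$ is not a countable union of proper closed subspaces. It therefore contains a unit vector $u_A$ with
\begin{equation}
 c_f:=\ip{u_A}{\kappa(f)v_B}\ne0\label{cf}
\end{equation}
for every proper arrow $f:A\to B$ of $\Q_0$. If $|A|=1$, put $u_A:=v_A$. Then \eq{cf} holds because $v_B$ is positive.

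\subsubsection{The Inner Products}
If $|A|\ge2$, let $p_A$ and $q_A$ be the projectors onto $u_A$ and $v_A$, let $r_A:=1-p_A-q_A$, and define, for $0<s<1$,
\begin{equation}
 S_A(s):=s^{-1}p_A+r_A+s\,q_A .
\end{equation}
The operators $sS_A(s)$ and $sS_A(s)^{-1}$ are polynomials in $s$, namely
\begin{equation}
 L_A(s):=p_A+s\,r_A+s^2q_A,\qquad M_A(s):=q_A+s\,r_A+s^2p_A .
\end{equation}
If $|A|=1$, put $S_A=L_A=M_A:=1$. In both cases $L_A(0)=\dyad{u_A}{u_A}$ and $M_A(0)=\dyad{v_A}{v_A}$.

Let $\K_s[A]$ be $\ell^2(A,\nu)$ with the new inner product
\begin{equation}
 \ip\phi\psi_s:=\ip{S_A(s)\phi}{S_A(s)\psi},
\end{equation}
and let $\Hil_s:=\bigoplus_A\K_s[A]$. The new norm lies between $s$ and $s^{-1}$ times the old one, uniformly in $A$. Thus $\Hil_s$ is $\ell^2(E,\nu)$ with an equivalent norm. As $\nu$ is finite, the bounded functions on $E$ form a dense subspace $\D$, and this is invariant under all the operators in \eq{function}. So for each $s$ we have a function representation, in which the arrows of $\Q_0$ have bounded multipliers.

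The map $S:=\bigoplus_AS_A(s)$ is unitary from $\Hil_s$ to $\ell^2(E,\nu)$. For a proper arrow $f:A\to B$ of $\Q_0$, it carries $\kappa(f)$ to $S_A\kappa(f)S_B^{-1}$. This is a positive multiple of
\begin{equation}
 T_f(s):=L_A(s)\kappa(f)M_B(s).
\end{equation}
Both $T_f(s)$ and $T_f(s)^\dagger$ are polynomials in the real variable $s$, and
\begin{equation}
 T_f(0)=c_f\,\dyad{u_A}{v_B}.\label{T0}
\end{equation}
By \eq{intertwine}, if $P$ projects onto a reducing subspace of $\Hil_s$, then $SPS^{-1}$ is an orthogonal projector that commutes with every $T_f(s)$ and $T_f(s)^\dagger$. (These operators are extended by zero on the other fibres.)

\subsection{The Detailed Proof}
\subsubsection{An Irreducible Subspace}
Fix a proper arrow $h_0:A_0\to B_0$ of $\Q_0$. Put $\lambda:=c_{h_0}^2>0$ and
\begin{equation}
 N(s):=T_{h_0}(s)^\dagger T_{h_0}(s),\qquad\mbox{so that}\quad
 N(0)=\lambda\,\dyad{v_{B_0}}{v_{B_0}} .
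\end{equation}
We use the standard perturbation theory of an isolated eigenvalue \cite{Kato}. For small $|s|$ we have $\|N(s)-N(0)\|<\lambda/2$, and so
\begin{equation}
 \Pi(s):=\frac1{2\pi i}\oint_{|z-\lambda|=\lambda/2}(z-N(s))^{-1}dz
\end{equation}
is a spectral projector of $N(s)$ that depends analytically on $s$. Choose $s_0\in(0,1)$ so small that this holds, and $\|\Pi(s)-\Pi(0)\|<1$, for $|s|<s_0$. Then $\Pi(s)$ has rank one, and its range is spanned by the analytic vector
\begin{equation}
 \xi(s):=\Pi(s)v_{B_0},\qquad \xi(0)=v_{B_0}.
\end{equation}

For $0<s<s_0$, let $\M_s$ be the intersection of all the reducing subspaces of $\Hil_s$ that contain $S^{-1}\xi(s)$. Here `reducing' refers to all the arrow fields on $\Q$, not only to those on $\Q_0$.

The representation on $\M_s$ is irreducible. Indeed, let $P$ project onto a reducing subspace ${\cal N}\subset\M_s$. Then $SPS^{-1}$ commutes with $N(s)$, and hence with the rank-one projector $\Pi(s)$. So $S^{-1}\xi(s)$ belongs either to $\cal N$ or to $\M_s\cap{\cal N}^\perp$. Both subspaces are reducing, and therefore one of them is the whole of $\M_s$.

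\subsubsection{Linking the Arrows}
Write $f\sim g$ for the equivalence relation on the proper arrows of $\Q_0$ that is generated by `having the same domain' and `having the same range'. We claim that there is only one equivalence class.

As $\Q_0$ is connected, it suffices to treat two proper arrows that have an object in common. The only case that needs an argument is $f:A\to B$ and $g:B\to C$.
\begin{enumerate}
\item If $g\circ f$ is proper, then $f\sim g\circ f\sim g$.
\item If $g\circ f=\id_A$ but $f\circ g$ is proper, then $g\sim f\circ g\sim f$.
\item Otherwise $f$ and $g$ are mutually inverse. If $A=B$, they have the same domain. If $A\ne B$, then, since $\Q_0$ is connected and not exceptional, a third proper arrow $h$ starts or ends at $A$ or $B$. By symmetry we may take this object to be $A$. If $h$ starts at $A$, then $h\circ g$ is proper because $h\ne f$, and
\[ f\sim h\sim h\circ g\sim g. \]
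If $h$ ends at $A$, then $f\circ h$ is proper because $h\ne g$, and
\[ g\sim h\sim f\circ h\sim f. \]
\end{enumerate}
This proves the claim.

If $f:A\to B$ and $g:A\to C$ are proper arrows of $\Q_0$, then \eq{T0} gives
\begin{equation}
 T_g(0)^\dagger T_f(0)\,v_B=c_gc_f\,v_C .
\end{equation}
Call $B$ a {\em target\/} if it is the range of a proper arrow of $\Q$, or equivalently of $\Q_0$. Starting from $h_0$ and following a chain of equivalences, we obtain for every target $B$ a finite (possibly empty) product $W_B(s)$ of operators $T_g(s)^\dagger T_f(s)$ such that
\begin{equation}
 W_B(0)\,v_{B_0}=\gamma_B\,v_B,\qquad\gamma_B\ne0.
\end{equation}

\subsubsection{The Choice of $s$}
For each target $B$, consider
\begin{equation}
 \phi_B(s):=M_B(s)W_B(s)\xi(s)\in\ell^2(B,\nu).
\end{equation}
This is analytic for $|s|<s_0$, and $\phi_B(0)=\gamma_Bv_B$. For $0<s<s_0$ it belongs to $\M_s[B]$. The reason is that $S\M_s$ contains $\xi(s)$ and is invariant under $W_B(s)$, while $M_B(s)$ is a multiple of $S_B(s)^{-1}$.

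For distinct $b,b'\in B$, the functions
\begin{equation}
 s\mapsto|\phi_B(s)(b)|^2\qquad\mbox{and}\qquad
 s\mapsto|\phi_B(s)(b)|^2-|\phi_B(s)(b')|^2
\end{equation}
are real-analytic on $(-s_0,s_0)$. They are non-zero at $s=0$ because $v_B$ is positive and one-to-one. Each therefore has countably many zeros, and there are countably many such functions in all. Fix $s\in(0,s_0)$ outside all these zeros, and drop it from the notation. Then, for every target $B$, {\em the fibre $\M[B]$ contains a function $\phi_B$ whose modulus is one-to-one and nowhere zero.}

An object $A$ that is not a target is the domain of some proper arrow $f:A\to B$ of $\Q_0$. By \eq{intertwine}, $\phi_A:=\phi_B\circ f$ lies in $\M[A]$, and it too is nowhere zero.

\subsubsection{Faithfulness}
Suppose that $\hat V(\beta)\hat a(X)=\hat V(\beta')\hat a(X')$ in the representation on $\M$. Evaluation at a point is continuous, so
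\begin{equation}
 e^{-i\beta(A)}\psi(Xx)=e^{-i\beta'(A)}\psi(X'x)\label{equal}
\end{equation}
for all $\psi\in\M$, all objects $A$, and all $x\in A$. Fix $A$, let $B:=\ell_XA$, and take $\psi$ to be $\phi_B$ on $B$ and zero elsewhere. The left hand side is non-zero, and so $\ell_{X'}A=B$.

If $X(A)\ne X'(A)$, then one of these arrows is proper, and $B$ is a target. But then $|\phi_B|$ is one-to-one, and \eq{equal} gives $Xx=X'x$ for all $x\in A$, a contradiction. Hence $X=X'$, and \eq{equal} now shows that $\beta(A)-\beta'(A)\in2\pi\Z$. This completes the proof of Theorem \ref{Th:Main}.

\subsection{The Case of an Abstract Category}
The objects need not be given as sets. As in {\bf III.}, replace each object $A$ by the set of all arrows into $A$, and let an arrow act by composition. These sets are non-empty, and distinct arrows $f,g:A\to B$ act differently on $\id_A$. This leads to a complete solution of the existence problem for countable categories.

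\begin{corollary}
A non-empty category with countably many arrows has a faithful, irreducible representation of the form \eq{presheaf} if, and only if, it is connected. The multipliers can all be taken to be bounded. If there are finitely many arrows, the state space can be taken to be finite-dimensional.
\end{corollary}
Existence follows from Theorem \ref{Th:Main}, with every arrow prescribed. Conversely, faithfulness forces each $\K[A]$ to be non-zero, and the sum of the fibres over a connected component is a reducing subspace.

\subsection{Some Words of Caution}
The inner product above depends on arbitrary choices, and invertible arrows need not have unitary multipliers. The relations (\ref{aa}--\ref{aV}) do not ask for this, and no general existence theorem could provide it. For example, the group $\Z_2\times\Z_2$ is a category with one object, and none of its irreducible unitary representations is faithful. For the categories of most physical interest, however, no distortion is needed, as we now show.

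\section{Causal Sets, Topological Spaces and Manifolds}\label{Sec:Const}
\subsection{The Role of Constant Maps}
Write $1_A$ for the function that is $1$ on $A$ and zero on the rest of $E$.

\begin{theorem}\label{Th:Const}
Let $\Q$ be a connected category of sets. Suppose that for every object $B$ there is an object $A$ such that all the constant maps $A\to B$ are arrows. Then any function representation whose domain contains all the $1_A$ is irreducible. It is faithful if $\D$ also separates the points of each object. Both statements remain true if only the arrow fields of finite support\footnote{These are the fields with $X(A)=\id_A$ for all but finitely many $A$. They form a submonoid (see {\bf I.}).} are represented.
\end{theorem}

To prove this, let $P$ project onto a reducing subspace, and let $A$ and $B$ be as in the hypothesis. The constant map $A\to B$ with value $b$ has the bounded multiplier $\dyad{1_A}{k_b}$. Thus \eq{intertwine} reads
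\begin{equation}
 \dyad{P_A1_A}{k_b}=\dyad{1_A}{P_Bk_b}.
\end{equation}
Now $k_b\ne0$, since $\ip{k_b}{1_B}=1$. Hence $P_A1_A=t1_A$ for some $t\in\{0,1\}$, and $P_Bk_b=tk_b$ with the same $t$ for every $b\in B$. The $k_b$ span a dense subspace of $\K[B]$, so $P_B$ is a scalar, which we call $t_B$.

For an arbitrary arrow $f:C\to B$, the $C$-component of $\hat a(X_f)1_B$ is $1_C$. Since $P\oplus P$ preserves $\Gamma_{X_f}$, it follows that $t_C=t_B$. By connectedness, $P$ is $0$ or $1$.

For faithfulness, put $\psi=1_B$ in \eq{equal}, with $B=\ell_XA$. This gives $\ell_{X'}A=B$ and $\beta(A)-\beta'(A)\in2\pi\Z$. Separation of points then gives $X(A)=X'(A)$. Only the fields $X_f$ were used in proving irreducibility, so the last assertion holds too.

\subsection{Applications}
\subsubsection{Finite and Countable Spaces}
Constant maps are order-preserving and continuous. Hence {\em Isham's representation \eq{Isham} is irreducible for any collection of finite causal sets with all order-preserving maps, and for any collection of finite topological spaces with all continuous maps.} The same is true when the arrows are all embeddings, provided the one-point space is an object. This answers the first question of the Introduction in these cases.

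When there are infinitely many objects, the counting measure used in {\bf II.}\ does not accommodate every arrow field. For example, if $X$ sends all of $E$ to one point $b$, then $\hat a(X)\psi$ is square-summable only when $\psi(b)=0$. One can restrict to fields of finite support. Alternatively, if $E$ is countable, take {\em any\/} finite measure $\nu$ on $E$ that is positive at every point, with $\K[A]=\ell^2(A,\nu)$ and with $\D$ the bounded functions. By Theorem \ref{Th:Const}, this is a faithful, irreducible representation of the whole monoid, and the objects may now be countably infinite.

\subsubsection{Compact Manifolds}\label{Sub:Manifolds}
Let the objects be compact smooth manifolds, and let the arrows be all smooth maps. The $L^2$ space of a volume form is not a suitable fibre, since the multiplier of a constant map is evaluation at a point. Instead, let $\K[A]$ be the Sobolev space $H^m(A)$ of some Riemannian metric, with $m>\frac12\dim A$. Evaluation is continuous by the Sobolev embedding theorem.

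Let $\D$ consist of the smooth functions on $E$ that vanish on all but finitely many objects. This space is dense, separates points, contains each $1_A$, and is invariant under arrow fields of finite support. Theorem \ref{Th:Const} therefore gives a faithful, irreducible representation for these fields. If there are finitely many manifolds, it is a representation of the whole monoid.

\section{The Limits of the Scheme}\label{Sec:Limits}
\subsection{Recovering Functions from a Representation}\label{Sub:Recover}
We now consider arbitrary representations, which need not come from a presheaf. Let $\Sigma$ be a semigroup of maps from a set $\Omega$ to itself that includes all the constant maps $\bar x$, $x\in\Omega$. Suppose that $f\mapsto R(f)$ is a one-to-one assignment of operators on $\D$ to the elements of $\Sigma$, that the adjoints have a common dense domain, and that
\begin{equation}
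 R(f)R(g)=R(g\circ f).\label{RR}
\end{equation}
A faithful representation supplies such data in two ways.
\begin{enumerate}
\item If $\Hom{A,A}$ contains the constant maps, take $\Omega=A$, $\Sigma=\Hom{A,A}$ and $R(f)=\hat a(X_f)$.
\item If all constant maps between objects are arrows, take $\Omega=\Ob\Q$, and let $\Sigma$ consist of all maps $\sigma:\Omega\to\Omega$. Choose a base point in each object, and let $X^\sigma(A)$ be the constant map from $A$ to the base point of $\sigma(A)$. Then $X^\tau\&X^\sigma=X^{\tau\circ\sigma}$, so $R(\sigma):=\hat a(X^\sigma)$ satisfies \eq{RR}.
\end{enumerate}

Fix $a\ne b$ in $\Omega$. Since $R(\bar a)\ne R(\bar b)$, there is a vector $\eta$ in the common domain of the adjoints with $R(\bar a)^\dagger\eta\ne R(\bar b)^\dagger\eta$. Define $k_x:=R(\bar x)^\dagger\eta$. By \eq{RR}, $R(\bar x)R(f)=R(\overline{f(x)})$, and so
\begin{equation}
 \ip{k_x}{R(f)\psi}=\ip{k_{f(x)}}\psi\qquad\mbox{for all }\psi\in\D.\label{kf}
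\end{equation}
Let $\F$ be the vector space of functions $x\mapsto\ip{k_x}\psi$, $\psi\in\D$. It is closed under composition with the elements of $\Sigma$, and it contains a function $\phi$ with $\phi(a)\ne\phi(b)$. In this sense, any faithful representation contains the idea behind \eq{Isham}.

\subsection{The Case of Causal Sets}
As in {\bf II.}, a causal set is here any poset. Sets without structure are included as antichains.

\begin{theorem}\label{Th:Poset}
Let the objects of $\Q$ be non-empty posets, and let the arrows be all order-preserving maps.
\begin{enumerate}
\item[(i)] $\Q$ has a faithful representation if, and only if, it has countably many objects and each of them is countable. It then has one that is also irreducible.
\item[(ii)] If $\Q$ has a faithful representation by bounded operators, then it has finitely many objects, none of which contains an infinite chain or is an infinite antichain.
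\item[(iii)] In a faithful representation of the form \eq{presheaf}, $\dim\K[A]\ge|A|$ for every finite object $A$.
\end{enumerate}
\end{theorem}
Part (iii) says that the fibres in \eq{Isham} are as small as possible. For antichains this is known from the work of Mazorchuk and Steinberg \cite{MS} on the full transformation monoid. Related algebraic results for connected posets, which also use two-valued maps like those below, are in \cite{SS}.

\subsubsection{Upper Sets}
Let $\Omega$ be a poset with at least two elements, let $\Sigma$ consist of all its order-preserving maps, and let $R$ be as in Section \ref{Sub:Recover}. This covers both cases listed there, since $\Ob\Q$ can be viewed as an antichain.

Choose $a<b$ if $\Omega$ has such a pair, and any $a\ne b$ otherwise. For an upper set $U$, the map $f_U$ that sends $U$ to $b$ and its complement to $a$ is order-preserving. The characteristic function of $U$ is
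\begin{equation}
 \chi_U=\frac{\phi\circ f_U-\phi\circ f_\emptyset}{\phi(b)-\phi(a)}\in\F .
\end{equation}
So there is a vector $\psi_U\in\D$ with $\ip{k_x}{\psi_U}=\chi_U(x)$ for all $x$. We write $\psi_y$ for $\psi_U$ when $U=\{x\mid x\ge y\}$.

If $\Omega$ is finite, the $\chi_U$ span all functions on $\Omega$, and so $\dim\Hil\ge|\Omega|$. Applied to $R(f)=\kappa(f)$ on a finite-dimensional fibre $\K[A]$, this proves (iii). (For $|A|=1$, (iii) only says that $\K[A]\ne\{0\}$.)

\subsubsection{Two Impossible Configurations}
Let $x_1,x_2,\ldots$ be distinct points of $\Omega$ for which $\|k_{x_n}\|$ is bounded. Neither of the following can occur.
\begin{enumerate}
\item[(A)] The $x_n$ are pairwise incomparable.
\item[(B)] The sequence is monotone, and there is a bounded sequence $\zeta_n\in\Hil$ such that $\ip{k_{x_m}}{\zeta_n}$ is $1$ if $x_n\le x_m$ and is $0$ otherwise.
\end{enumerate}
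To see this, pass to a subsequence along which $k_{x_n}$ has a weak limit $k$. In case (A), let $U$ be the upper set generated by the $x_{2n}$. Then $\ip{k_{x_n}}{\psi_U}$ alternates between $0$ and $1$, although it must converge. In case (B), we may also suppose that $\zeta_n$ has a weak limit $\zeta$. Both iterated limits of $\ip{k_{x_m}}{\zeta_n}$ then equal $\ip k\zeta$, whereas by monotonicity one is $0$ and the other is $1$. (This is Grothendieck's double-limit argument \cite{Gro}.)

\subsubsection{Uncountable Posets}
Suppose that $\Omega$ is uncountable. Following the first step of \cite{Ste}, choose an integer $N$ such that uncountably many points $x$ satisfy both $\|k_x\|\le N$ and $\|\psi_x\|\le N$. By Ramsey's theorem, these points include an infinite sequence that is either pairwise incomparable or monotone. This gives (A), or (B) with $\zeta_n=\psi_{x_n}$, which is impossible.

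Hence every object, and $\Ob\Q$ itself, must be countable. The converse follows from Theorem \ref{Th:Main}, since the constant maps make $\Q$ connected. This proves (i).

\subsubsection{Bounded Operators}
Now let every $R(f)$ be bounded. Then \eq{kf} holds for all $\psi\in\Hil$, and
\begin{equation}
 \|k_{f(x)}\|\le\|R(f)\|\,\|k_x\|.\label{kbound}
\end{equation}

Suppose first that $\Omega$ is an infinite antichain, and pick distinct points $x_n$. If $\|k_{x_n}\|$ were unbounded, there would be a map $f$ with $\|k_{f(x_n)}\|>n\|k_{x_n}\|$ for all $n$, contrary to \eq{kbound}. So it is bounded, and we have the impossible case (A). This excludes infinite antichains as objects, and also shows that $\Ob\Q$ is finite.

Suppose next that $\Omega$ contains an infinite chain. Reversing the order does not change $\Sigma$, so we may assume that there are points $x_1<x_2<\cdots$. For any non-decreasing sequence $j(n)$ of positive integers, define $f_j:\Omega\to\Omega$ by
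\begin{equation}
 f_j(z):=\left\{\begin{array}{ll}
 x_{j(1)}&\mbox{if no $x_n$ satisfies $x_n\le z$;}\\
 x_{j(n)}&\mbox{if $n$ is the largest index with $x_n\le z$;}\\
 z_0&\mbox{if $x_n\le z$ for all $n$.}
 \end{array}\right.
\end{equation}
Here $z_0$ is a fixed upper bound of the sequence, if there is one. The map $f_j$ is order-preserving, and $f_j(x_n)=x_{j(n)}$. If $\|k_{x_n}\|$ were unbounded, we could choose an increasing $j$ with $\|k_{x_{j(n)}}\|>n\|k_{x_n}\|$, contrary to \eq{kbound}. So $\|k_{x_n}\|$ is bounded.

Let $Z_n$ be the set of $\zeta\in\Hil$ for which $\ip{k_{x_m}}\zeta$ is $1$ for $m\ge n$ and $0$ for $m<n$. It contains $\psi_{x_n}$. Let $d_n$ be the infimum of the norms of its elements. Given a strictly increasing sequence $g(n)$ of positive integers, put
\begin{equation}
 j(m):=\max\big(\{1\}\cup\{n\mid g(n)\le m\}\big).
\end{equation}
For $n\ge2$ we have $j(m)\ge n$ precisely when $m\ge g(n)$. By \eq{kf}, $R(f_j)$ therefore maps $Z_n$ into $Z_{g(n)}$, and so
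\begin{equation}
 d_{g(n)}\le\|R(f_j)\|\,d_n\qquad(n\ge2).
\end{equation}
If $d_n$ were unbounded, a choice of $g$ with $d_{g(n)}>nd_n$ would contradict this. So $d_n$ is bounded, and we have the impossible case (B). This proves (ii).

In particular, for sets with all maps, a faithful representation by bounded operators exists if, and only if, there are finitely many sets and each is finite. No other choice of Hilbert spaces can remove the unboundedness noticed in {\bf II}.

Some infinite posets do escape (ii). Let the only object be the zigzag $0<1>2<3>\cdots$, with $\nu(n)=2^{-n}$. An order-preserving map satisfies $f(n)\le f(0)+n$ as an inequality between integers. Hence $f_*\nu\le2^{f(0)+1}\nu$, and every $\kappa(f)$ is bounded.

\subsection{The Case of Continuous Maps}
\begin{theorem}\label{Th:Cont}
Suppose that an object $A$ of $\Q$ is a separable metric space containing an arc, and that $\Hom{A,A}$ consists of all the continuous maps from $A$ to itself. Then $\Q$ has no faithful representation.
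\end{theorem}
This applies to any compact manifold of positive dimension, in contrast with Section \ref{Sub:Manifolds}.

Suppose that there is such a representation. Apply Section \ref{Sub:Recover} to the end points $a\ne b$ of an arc $\gamma:[0,1]\to A$, and put $g:=\phi\circ\gamma$. Then $g(0)\ne g(1)$.

As $A$ is uncountable, $\|k_x\|$ is bounded on some uncountable subset. That subset contains a sequence of distinct points $x_n$ converging to a further point of $A$. After passing to a subsequence, $k_{x_n}$ has a weak limit $k$. After passing to another, the vectors $\epsilon_n:=k_{x_n}-k$ satisfy $|\ip{\epsilon_m}{\epsilon_n}|\le2^{-n}$ for $m<n$. Their Gram matrix is then the sum of a bounded diagonal matrix and a Hilbert--Schmidt matrix. Hence $\sum_n|\ip{\epsilon_n}\psi|^2<\infty$ for all $\psi$. In other words, the values of any function in $\F$ at the points $x_n$ differ from a constant by a square-summable sequence.

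Let $t_n\to t$ in $[0,1]$. By Tietze's theorem there is a continuous $h:A\to[0,1]$ with $h(x_n)=t_n$. Since $\phi\circ\gamma\circ h\in\F$, the sequence $g(t_n)$ differs from a constant by a square-summable sequence. This holds for {\em every\/} convergent sequence $t_n$.

Now $g$ is not constant, and so it is not locally constant. Choose $t_n\to t$ with $g(t_n)\ne g(t)$ for all $n$. Form a new sequence by repeating the pair $t_n,t$ at least $|g(t_n)-g(t)|^{-2}$ times, for each $n$ in turn. This sequence converges to $t$, and its constant can only be $g(t)$. But the sum of the squared differences from $g(t)$ diverges. This contradiction proves the theorem.

\section{Conclusions}
We have shown that the two demands in Isham's definition of a quantisation are compatible for every connected countable category. They are also compatible for every connected category of countably many countable sets, however many arrows it has. This extends the construction of {\bf II.}\ from finite to countable sets, and adds irreducibility.

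For causal sets with all order-preserving maps, the existence problem is now completely settled: a quantisation exists precisely when the collection and its members are countable. For finite causal sets, the representation of {\bf II.}\ is irreducible and its fibres are minimal. Unbounded operators are unavoidable as soon as there are infinitely many objects, or one object has an infinite chain. For compact manifolds, the outcome depends on whether the arrows are smooth or merely continuous.

Several problems remain. We have not classified the faithful, irreducible representations, nor determined exactly which infinite posets admit bounded ones. For uncountable collections of space-times, Theorem \ref{Th:Poset} shows that one must give up some arrow fields, some arrows, or the requirement on adjoints; a measurability condition on arrow fields would be a natural thing to try. Finally, all the results here are kinematical. Choosing among the available inner products will need physical input, such as a Hamiltonian or a decoherence functional.

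\begin{thebibliography}{99}
\bibitem{I} C.~J.~Isham,
\newblock A new approach to quantising space-time: I.\ Quantising on a general category.
\newblock {\em Adv.\ Theor.\ Math.\ Phys.} {\bf 7}, 331--367 (2003). gr-qc/0303060.

\bibitem{II} C.~J.~Isham,
\newblock A new approach to quantising space-time: II.\ Quantising on a category of sets.
\newblock gr-qc/0304077 (2003).

\bibitem{III} C.~J.~Isham,
\newblock A new approach to quantising space-time: III.\ State vectors as functions on arrows.
\newblock gr-qc/0306064 (2003).

\bibitem{Gil} F.~Gilfeather,
\newblock Strong reducibility of operators.
\newblock {\em Indiana Univ.\ Math.\ J.} {\bf 22}, 393--397 (1972).

\bibitem{FJ} C.~K.~Fong and C.~L.~Jiang,
\newblock Normal operators similar to irreducible operators.
\newblock {\em Acta Math.\ Sinica (N.S.)} {\bf 10}, 132--135 (1994).

\bibitem{EW} M.~Enomoto and Y.~Watatani,
\newblock Strongly irreducible operators and indecomposable representations of quivers on infinite-dimensional Hilbert spaces.
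\newblock arXiv:1303.2485 (2013).

\bibitem{Ste} I.~Steinwart,
\newblock Reproducing kernel Hilbert spaces cannot contain all continuous functions on a compact metric space.
\newblock arXiv:2002.03171 (2020).

\bibitem{Kato} T.~Kato,
\newblock {\em Perturbation Theory for Linear Operators}, Chapter VII.
\newblock Springer, Berlin (1966).

\bibitem{MS} V.~Mazorchuk and B.~Steinberg,
\newblock Effective dimension of finite semigroups.
\newblock arXiv:1107.1413 (2011).

\bibitem{SS} M.~H.~Shahzamanian and B.~Steinberg,
\newblock Simplicity of augmentation submodules for transformation monoids.
\newblock arXiv:1804.10943 (2018).

\bibitem{Gro} A.~Grothendieck,
\newblock Crit\`eres de compacit\'e dans les espaces fonctionnels g\'en\'eraux.
\newblock {\em Amer.\ J.\ Math.} {\bf 74}, 168--186 (1952).
\end{thebibliography}
\end{document}
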